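\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=25truemm]{geometry}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\tO}{\tilde{\rm O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\title{A Nearly Linear Time Certifying Algorithm\\ for Linear Programming Problems\\ with Gainfree Leontief Substitution Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Linear programming (LP) problems with gainfree Leontief substitution systems are the hypergraph counterpart of shortest path problems with negative lengths. The classical method for them is value iteration, which makes $m$ passes over a matrix with $m$ rows, each with full-length numbers. We give a deterministic certifying algorithm that uses $\tO(SL)$ \emph{bit} operations, where $S$ is the size of the matrix and $L$ is the usual determinantal bound on the length of an entry of a basic solution. For matrices with small entries, this saves a factor of about $m$ for every $L$. The bound is optimal up to polylogarithmic factors, because the certificate can have $\Omega(SL)$ bits. If flows, gains and costs are polynomially bounded, then a basis that is optimal to high accuracy is found in nearly linear time, however large the determinants are.
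\end{abstract}

\section{Introduction}

A matrix is \emph{Leontief} if no column has two positive entries. We study the LP problem
\begin{align}\label{eq:P}
\text{minimize}\ \ \bs c^T\bs x\quad\text{subject to}\ \ A\bs x=\bs b,\ \ \bs x\ge\bs 0,
\end{align}
where $A$ is an $m\times n$ Leontief matrix and $\bs b\ge\bs 0$, together with its dual
\begin{align}\label{eq:D}
\text{maximize}\ \ \bs b^T\bs y\quad\text{subject to}\ \ A^T\bs y\le\bs c.
\end{align}
A column describes an activity that makes one good out of several others. The system is \emph{gainfree} if no cycle of activities yields more of a good than it consumes. The constraints of \eqref{eq:D} are known as \emph{Horn} systems. The gainfree case contains difference constraints and, more generally, \emph{unit-positive} Horn systems, in which $A$ is integral and its positive entries are one.

Jeroslow, Martin, Rardin and Wang~\cite{JMR92} solved gainfree problems by value iteration, which generalizes the Bellman--Ford algorithm. It makes $m$ passes over the nonzero entries of $A$. Chandrasekaran and Subramani~\cite{ChS13} gave an ${\rm O}(m^2n)$ algorithm for unit-positive Horn systems. Kimura and Makino~\cite{KM23} made value iteration \emph{certifying} in the sense of~\cite{MMN11}: with ${\rm O}(m^3n)$ arithmetic operations, they produce a proof of the answer also for infeasible and unbounded problems.

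For difference constraints, $m$ passes are no longer needed. Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22} solved the integer case in nearly linear time. Deterministic algorithms followed~\cite{HJS25,Li25}, as did an almost linear algorithm for real lengths~\cite{HLLZ26}. Hypergraphs bring two further difficulties. First, an optimal solution is not a tree of paths: the cost of extending a path through an activity depends on the unknown values of its other inputs. Second, the numbers are long. Even for a sparse $\{0,\pm1\}$-matrix, most entries of a solution may have $\Omega(m)$ bits, so a count of arithmetic operations hides another factor of $m$.

\paragraph{Our contribution}
Let the data be integral. Let $S$ be the number of bits of $A$ in sparse form, and let $L$ be the logarithm of $2m\Delta W$. Here $\Delta$ is the largest subdeterminant of $A$, and $W$ bounds the entries of $\bs b$ and $\bs c$. We give a deterministic certifying algorithm for gainfree problems that uses $\tO(SL)$ bit operations. For matrices with small entries, value iteration costs $\tO(mSL)$, and $\tO(SL)$ is the cost of a single exact multiplication of $A$ by a vector of $L$-bit numbers. Solving the problem thus obeys the same bound as checking the answer. We also show that a basis that is optimal up to $\varepsilon$ can be found in $\tO(S\log(\kappa/\varepsilon))$ time, where $\kappa$ bounds the costs, the gains of paths and the flows of one optimal basis.

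The proof has three parts.
\begin{itemize}
\item One longest path computation in an ordinary graph reduces the dual error by a constant factor, if the error at a vertex is measured against the \emph{square} of the flow needed to supply it.
\item This computation may be inexact, but only relative to the largest weight on each individual path, and the weights have widely different magnitudes. We achieve this accuracy in nearly linear time, with numbers of ${\rm O}(\log m)$ significant bits.
\item The errors are one-sided. We can therefore maintain a triangular basis without ever evaluating it, and read off exact certificates at the end.
\end{itemize}
The algorithm rounds numbers, and it is not strongly polynomial. For systems that are not gainfree we obtain only a partial result (Section~\ref{subsec:gains}).

\paragraph{Related work}
The linearization in the first part is that of Newton's method on semirings, due to Esparza, Kiefer and Luttenberger~\cite{EKL10}. For integral multiplicities and exact arithmetic, its convergence is governed by Strahler numbers of derivation trees, which are logarithmic in their sizes~\cite{ELS14}. Our analysis is a quantitative form of this fact that allows fractional multiplicities and rounding. It uses heavy paths as in~\cite{ST83}. The second part uses Tarjan's hierarchy of strong components~\cite{Tar83}. Contracting such components so that each edge occurs at few scales is a device that appears, for nonnegative lengths, in~\cite{PRS18}. When the costs are nonnegative and the multiplicities are at least one, Knuth's extension of Dijkstra's algorithm~\cite{Knu77} applies. A strongly polynomial algorithm for general LP was recently announced by OpenAI, and its refinement~\cite{LP26} takes ${\rm O}(nm^2+m^{50})$ operations. We do not use these last results.

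\paragraph{Outline}
Section~\ref{sec:pre} fixes notation and tools. Section~\ref{sec:main} presents and analyzes the algorithm. Section~\ref{sec:disc} discusses optimality, systems with gains and integer solutions. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Throughout, $A$, $\bs b$ and $\bs c$ are integral. Let $\Delta\ge1$ be the largest absolute value of a subdeterminant of $A$, the empty one included. Put
\[
W=\max\{1,\|\bs b\|_\infty,\|\bs c\|_\infty\},\quad
L=\lceil\log_2(2m\Delta W)\rceil,\quad
S=m+n+\sum_{i,j}\lceil\log_2(|A_{ij}|+1)\rceil .
\]
Time means bit operations on a random access machine. The notation $\tO$ hides factors polylogarithmic in its argument and in the input length. We write $s^+=\max\{s,0\}$, and $\bs\chi_i$ denotes a unit vector.

We use the hypergraph language of~\cite{JMR92}. The rows form the vertex set $V$, and each column $A_E$ is a \emph{hyperarc} $E$ of cost $c_E$. If $A_E$ has a positive entry, we denote it by $d_E$ and call its row the \emph{head} $h(E)$. The rows $u$ with a negative entry $-a(E,u)$ are the \emph{tails}, and they form the set $T(E)$. If $E$ has a head, let $\gamma(E,u)=a(E,u)/d_E$. A \emph{directed path} is a sequence $v_0E_1v_1\cdots E_kv_k$ with distinct vertices, $v_{i-1}\in T(E_i)$ and $v_i=h(E_i)$. We allow $k=0$. A \emph{directed cycle} is defined likewise, with $k\ge1$ and $v_k=v_0$. The \emph{gain} of either is $1/\prod_i\gamma(E_i,v_{i-1})$.

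\begin{definition}
The matrix $A$ is \emph{gainfree} if no directed cycle has gain greater than one.
\end{definition}

A \emph{Farkas certificate} for \eqref{eq:P} is a vector $\bs\phi$ with $A^T\bs\phi\le\bs0$ and $\bs b^T\bs\phi>0$. One for \eqref{eq:D} is a vector $\bs r\ge\bs0$ with $A\bs r=\bs0$ and $\bs c^T\bs r<0$. A \emph{certifying algorithm} returns a feasible solution or a Farkas certificate for each of the two problems. If both are feasible, the two solutions must have equal objective values.

For each $v\in V$ we add an \emph{artificial} hyperarc with column $\bs\chi_v$ and cost $M$, where $M$ is a power of two chosen later. The resulting matrix $\bar A=(A\ I)$ has the same $\Delta$ and the same cycles as $A$. The \emph{violation} of $E$ at $\bs y$ is $\rho_E(\bs y)=A_E^T\bs y-c_E$.

A \emph{policy} $p$ assigns to each vertex $v$ a hyperarc $p(v)$ with head $v$. It is \emph{acyclic} if these hyperarcs contain no directed cycle. We write $p[E]$ for the policy obtained by replacing $p(h(E))$ with $E$. A pair $(\bs y,p)$ is \emph{admissible} if $\rho_{p(v)}(\bs y)\ge0$ for all $v$.

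The columns of an acyclic policy $p$ form a matrix $B_p$ that is triangular in a suitable order, with determinant $D_p=\prod_vd_{p(v)}\le\Delta$. Let $\bs r^p_v=B_p^{-1}\bs\chi_v$, extended by zeros to all hyperarcs, and let $y^p_v=\bs c^T\bs r^p_v$. Then $\rho_{p(v)}(\bs y^p)=0$ for all $v$. With $E=p(v)$, and for any $\bs y$, we have
\begin{align}
d_E\,\bs r^p_v&=\bs\chi_E+\sum_{u\in T(E)}a(E,u)\,\bs r^p_u,\label{eq:rec}\\
y_v-y^p_v&=\sum_F r^p_v(F)\,\rho_F(\bs y).\label{eq:gap}
\end{align}
Hence $\bs r^p_v\ge\bs0$, and $\bs y^p\le\bs y$ whenever $(\bs y,p)$ is admissible. By Cramer's rule,
\begin{align}\label{eq:cramer}
\text{the entries of $D_pB_p^{-1}$ and of each $D_pB_p^{-1}A_E$ are integers in $[-\Delta,\Delta]$.}
\end{align}

An \emph{obstruction} is a pair $(p,E)$ such that
\begin{itemize}
\item $p$ is acyclic, and either $E$ has no head or $p[E]$ is not acyclic; and
\item for some $\bs y$, the pair $(\bs y,p)$ is admissible and $\rho_E(\bs y)>0$.
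\end{itemize}
The next lemma is the counterpart for bases of the cycle argument in~\cite{KM23}.

\begin{lemma}\label{lem:ray}
Let $A$ be gainfree and let $(p,E)$ be an obstruction. Then $\bs r=\bs\chi_E-B_p^{-1}A_E$ satisfies $\bs r\ge\bs0$, $\bar A\bs r=\bs0$ and $\bs c^T\bs r<0$.
\end{lemma}
\begin{proof}
Clearly $\bar A\bs r=\bs0$. If $E$ has no head, then $\bs r=\bs\chi_E+\sum_ua(E,u)\bs r^p_u\ge\bs\chi_E$. If $h(E)=v$, then $\bs r$ has the additional term $-d_E\bs r^p_v$. A cycle of $p[E]$ consists of $E$ and a path of $p$ from $v$ to some $u\in T(E)$. Let $\Gamma$ be the product of the values $\gamma$ on this path. By \eqref{eq:rec} we have $\bs r^p_u\ge\Gamma\bs r^p_v$, and gainfreeness gives $\gamma(E,u)\Gamma\ge1$. Thus $a(E,u)\bs r^p_u\ge d_E\bs r^p_v$, and again $\bs r\ge\bs\chi_E$. Finally, $\bs c^T\bs r=-\sum_Fr(F)\rho_F(\bs y)\le-\rho_E(\bs y)<0$.
\end{proof}

We use the following result, usually with the signs of the weights reversed.

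\begin{theorem}[\cite{HJS25}]\label{thm:sssp}
Given a digraph with $n'$ vertices, $m'$ edges, integer weights in $[-W',W']$ and a source, a shortest path tree or a negative cycle can be found deterministically in ${\rm O}(m'\log^8n'\log(n'W'))$ word operations.
\end{theorem}

Let $N=m+1$, let $\beta$ be the least power of two with $\beta\ge256N^2$, and put $\eta=\beta^{-4}$. A \emph{short number} is a binary floating-point number with ${\rm O}(\log N)$ significant bits. A \emph{lower rounding} of a real $x$ is a short number $t$ with $x-\eta|x|\le t\le x$. Each operation below extends the range of exponents in use by an additive term polynomial in the input length. Exponents therefore have logarithmic length, and an operation on short numbers takes $\tO(1)$ time. Long numbers are kept in signed-digit form~\cite{Avi61}.

\begin{lemma}\label{lem:acc}
A number $x$, initially zero, can be maintained exactly so that the following operations take amortized $\tO(1)$ time: add $\pm2^j$, and approximate $x$ with relative error at most $\eta/8$.
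\end{lemma}
\begin{proof}
Store $x$ in a balanced search tree as a sum of terms $\pm2^j$ with distinct exponents. If a new term has the same exponent as a stored one, the two cancel or produce one carry. To approximate $x$, first replace the two leading terms by $\pm2^{j-1}$ as long as they have the form $\pm(2^j-2^{j-1})$. Every cancellation, carry or replacement reduces the number of terms, which pays for it. If the leading exponent is now $j$, then $|x|\ge2^{j-1}$. The terms with exponent at least $j-t$ give $x$ with relative error at most $2^{1-t}$.
\end{proof}

\section{Main algorithms}\label{sec:main}

Call a policy $q$ \emph{optimal} if it is acyclic, contains no artificial hyperarc, and $\bs y^q$ is feasible for \eqref{eq:D}. Then $B_q$ is an optimal basis for every $\bs b\ge\bs0$. The \emph{total flow} of $q$ for a vertex $v$ is defined by $F_v=1+\sum_{u\in T(q(v))}\gamma(q(v),u)F_u$.

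\begin{theorem}[Main]\label{thm:main}
Let $A$ be a gainfree Leontief matrix.
\begin{enumerate}
\item[(a)] The LP problem \eqref{eq:P} has a deterministic certifying algorithm that runs in $\tO(SL)$ time. The value $L$ need not be known.
\item[(b)] Suppose that there is an optimal policy. Let $\varepsilon\in(0,1)$ and $\kappa\ge2$ be given, where $\kappa$ bounds all $|c_E|/d_E$, the gains of all directed paths, and the total flows of some optimal policy. Then in deterministic $\tO(S\log(\kappa/\varepsilon))$ time one can find a basis that, for every $\bs b\ge\bs0$, is feasible and within $\varepsilon\|\bs b\|_1$ of the optimal value.
\end{enumerate}
\end{theorem}

Section~\ref{subsec:sweep} gives a subroutine on ordinary graphs, and Section~\ref{subsec:descent} applies it to the dual LP problem. The theorem is proved in Section~\ref{subsec:proof}.

\subsection{An algorithm for longest paths with weights of all magnitudes}\label{subsec:sweep}

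Let $G$ be a digraph with $N$ vertices, no loops, and short weights $w_e$. Parallel edges are allowed, and $|G|$ is the number of vertices and edges. Every vertex $v$ has a \emph{label} $z_v$, initially zero. To \emph{relax} an edge $e=(u,v)$ is to compute a lower rounding $t$ of $(1-\eta)z_u+w_e$ and to set $z_v\leftarrow t$ if $t>z_v$. In that case the relaxation is \emph{successful}. Labels change in no other way, so they are nonnegative and never decrease. Since $x-\eta|x|$ is increasing in $x$,
\begin{align}\label{eq:relax}
z_u\ge s\text{ before relaxing }e\quad\Longrightarrow\quad z_v\ge s+w_e-2\eta(s^++|w_e|)\text{ afterwards.}
\end{align}

Fix an integer $k_0$ such that $\beta^{k_0}$ is smaller than every nonzero $|w_e|$. For $k\ge k_0$, let $G_k$ be the spanning subgraph of the edges with $|w_e|\le\beta^k$. For $k<k_0$, let $G_k$ have no edges. A \emph{$k$-component} is a strong component of $G_k$. The \emph{rank} of an edge is the least $k$ such that it belongs to $G_k[C]$ for some $k$-component $C$, and is $\infty$ if there is no such $k$. If $k'$ is the largest rank of an edge of $G_k[C]$, then $C$ is also a $k'$-component and $G_{k'}[C]=G_k[C]$.

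For a $k$-component $C$, the operation \textsc{Spread}$(C,k)$ takes a spanning out-tree of $G_k[C]$ rooted at a vertex of maximum label, and relaxes its edges from the root downwards. Suppose that this maximum is at least $s\ge0$. By \eqref{eq:relax}, afterwards
\begin{align}\label{eq:spread}
z_v\ge s-(|C|-1)(2\beta^k+2\eta s)\qquad(v\in C).
\end{align}

\begin{algorithm}[ht]
\caption{\textsc{Visit}$(C,k)$, for a $k$-component $C$}
\begin{minipage}{0.92\linewidth}
\begin{enumerate}
\item If $|C|=1$, return. Otherwise, lower $k$ to the largest rank of an edge of $G_k[C]$.
\item If some label in $C$ is at least $\beta^{k+1}$, call \textsc{Spread}$(C,k)$ and return.
\item Let $\mu=\beta^{k-2}$. Form a digraph $H$ whose vertices are a source and the $(k-2)$-components $X\subseteq C$. Each edge $e$ of $G_k[C]$ of rank $k-1$ or $k$ gives an edge of $H$ of weight $\lfloor w_e/\mu\rfloor-4|X|$, where $X$ contains the head of $e$. The source has an edge to each $X$ of weight $(\lfloor\max_{v\in X}z_v/\mu\rfloor-4|X|)^+$.

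Apply Theorem~\ref{thm:sssp}. If $H$ has a positive cycle or loop, stop all calls. Otherwise, let $\zeta(X)$ be the maximum weight of a path from the source to $X$. Traverse a longest path tree downwards. At each $X$ with $\zeta(X)>0$, relax the tree edge entering $X$ unless it leaves the source, and call \textsc{Spread}$(X,k-2)$.
\item For each $(k-1)$-component $C'\subseteq C$, in a topological order for $G_{k-1}[C]$, call \textsc{Visit}$(C',k-1)$ and then relax the edges of $G_{k-1}[C]$ that leave $C'$.
\end{enumerate}
\end{minipage}
\end{algorithm}

The algorithm \textsc{Sweep} executes step 4 of \textsc{Visit} with $C$ the whole vertex set and with $k$ so large that $G_{k-1}=G$.

\begin{proposition}\label{prop:sweep}
\textsc{Sweep} performs ${\rm O}(|G|)$ relaxations, runs in $\tO(|G|)$ time, and has one of the following outcomes.
\begin{enumerate}
\item[(A)] For every nonempty simple path $P$, its last vertex $v$ satisfies
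\[
z_v\ge\sum_{e\in P}w_e-\tfrac1{16}\max_{e\in P}|w_e|.
\]
\item[(B)] It finds a simple cycle $e_1,\dots,e_l$ of positive weight such that, starting from zero labels, the relaxations of $e_1,\dots,e_l$ in this order are all successful.
\end{enumerate}
\end{proposition}

We prove the proposition through three claims.

\begin{claim}\label{cl:cycle}
A positive cycle or loop in $H$ yields outcome (B).
\end{claim}
\begin{proof}
Take the cycle to be simple, and join its consecutive edges by simple paths in the graphs $G_{k-2}[X]$. Each added edge has $\lfloor w_e/\mu\rfloor\ge-1$. We obtain a simple cycle of $G$ on which the integers $\lfloor w_e/\mu\rfloor$ have a positive sum. Start it just after the last minimum of their prefix sums. Then every nonempty prefix sum $n_i$ lies in $[1,N\beta^2]$.

We have $2\eta(N+1)\beta^2\le1/(2N)$. By \eqref{eq:relax} and induction, the $i$th relaxation leaves its head with a label of at least $\mu(n_i-i/(2N))>0$. The heads are distinct, so this label was zero before.
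\end{proof}

\begin{claim}\label{cl:zeta}
If step 3 is completed, then $z_v\ge\mu\zeta(X)$ for every $X$ and every $v\in X$.
\end{claim}
\begin{proof}
Since step 2 did not apply, $0\le\zeta(X)\le\beta^3+N\beta^2\le2\beta^3$. We argue down the tree. There is nothing to prove if $\zeta(X)=0$. Otherwise, just before \textsc{Spread}, some label in $X$ is at least $s=\mu(\zeta(X)+4|X|-1)$. This is immediate if the tree edge leaves the source. For any other tree edge it follows from the induction hypothesis and \eqref{eq:relax}, since $2\eta(2\beta^3+\beta^2)\le1$. As $2\eta s\le\mu$, the loss in \eqref{eq:spread} is at most $3\mu(|X|-1)$.
\end{proof}

Suppose now that no positive cycle is found. Fix a simple path $P$ with $\theta=\max_{e\in P}|w_e|>0$. Let $t_v$ be the weight of its prefix ending at $v$, so that $t_v\le N\theta$. Put $\nu=\theta/(32N)$.

\begin{claim}\label{cl:path}
Let $Q$ be a subpath of $P$ from $u$ to $v$ that lies in $G_k[C]$, and let $\tau\ge0$. If $z_u\ge t_u-\tau$ when \textsc{Visit}$(C,k)$ starts, then $z_v\ge t_v-\tau-(2|C|-1)\nu$ when it ends.
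\end{claim}
\begin{proof}
We use induction on the recursion. The case $|C|=1$ is trivial, and step 1 does not change $G_k[C]$.

\paragraph{Case 1: step 2 applies.}
Let $Z\ge\beta^{k+1}$ be the maximum label in $C$. By \eqref{eq:spread}, the call ends with $z_v\ge Z-3|C|Z/\beta$. If $Z\ge2N\theta$, then $z_v\ge Z/2\ge t_v$. Otherwise we use $Z\ge t_u-\tau$ and $t_v-t_u\le|C|\beta^k\le|C|Z/\beta$. They give
\[
z_v\ge t_v-\tau-4|C|Z/\beta\ge t_v-\tau-8N|C|\theta/\beta\ge t_v-\tau-|C|\nu .
\]

\paragraph{Case 2: step 2 does not apply and $\theta>\beta^{k-1}$.}
Here $\mu<\theta/\beta$. Each edge of $Q$ of rank at most $k-2$ lies within one $(k-2)$-component and has weight at most $\mu$. Delete these edges, and prepend the source edge to the component of $u$. This gives a walk in $H$ to the component $X$ of $v$. Its first edge has weight at least $(t_u-\tau)/\mu-5N$, and each other edge $e$ has weight at least $w_e/\mu-5N$. Since $H$ has no positive cycle,
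\[
\mu\zeta(X)\ge t_v-\tau-5N|C|\mu\ge t_v-\tau-|C|\nu .
\]
Now apply Claim~\ref{cl:zeta}.

\paragraph{Case 3: step 2 does not apply and $\theta\le\beta^{k-1}$.}
Then $Q$ lies in $G_{k-1}[C]$. It passes through distinct $(k-1)$-components $C_1,\dots,C_j$, each in one piece, in the order in which step 4 treats them. By induction, the piece in $C_i$ loses at most $(2|C_i|-1)\nu$. By \eqref{eq:relax}, each of the $j-1$ connecting edges loses at most $2\eta(N+1)\theta\le\nu$. The total loss is at most $(2|C|-1)\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
By Claim~\ref{cl:cycle}, we may assume that no positive cycle is found. Paths with $\theta=0$ satisfy (A) trivially. For the others, apply the argument of Case 3 to \textsc{Sweep} itself, with $Q=P$ and $\tau=0$. The loss is at most $2N\nu=\theta/16$, which proves (A).

It remains to bound the work. Tarjan's algorithm~\cite{Tar83} computes the laminar family of strong components that arise as edges are inserted in a given order, in ${\rm O}(|G|\log N)$ operations. Thus all $k$-components and ranks are obtained in $\tO(|G|)$ time. Order the vertices so that the components are intervals. Search trees then give the component containing a vertex, and its maximum label, in $\tO(1)$ time.

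Consider a call $(C,k)$ after step 1. Apart from its source, $H$ is strongly connected. Hence the size of $H$, the number of recursive calls, and the number of relaxations outside \textsc{Spread} are all linear in the number of edges of $G_k[C]$ of rank $k-1$ or $k$. Each edge is counted in at most two calls. The weights of $H$ are polynomial in $N$, so all this work takes $\tO(|G|)$ time.

The calls containing a given vertex form a chain in which $k$ strictly decreases. Suppose that the vertex first takes part in \textsc{Spread} in step 3 of a call with parameter $k$. By Claim~\ref{cl:zeta}, its label is then at least $\beta^{k-2}$. A later call in the chain with parameter at most $k-3$ therefore returns in step 2, which ends the chain. So each vertex takes part in at most four executions of \textsc{Spread}, and these cost $\tO(|G|)$ in total.
\end{proof}

\subsection{An algorithm for the dual LP problem}\label{subsec:descent}

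Call a tail $u$ of a hyperarc $E$ with a head \emph{strong} if $\gamma(E,u)\ge1-\eta$. Given $\bs y$, define a digraph $G(\bs y)$ on $V\cup\{o\}$, where $o$ is a new vertex. A hyperarc $E$ with head $v$ contributes the edge $(o,v)$ and an edge $(u,v)$ for each strong tail $u$. All these edges have the same weight $w_E$, a lower rounding of $\rho_E(\bs y)/d_E$. The label $z_v$ will be the amount by which $y_v$ is lowered. No edge enters $o$, so $z_o=0$.

\begin{algorithm}[ht]
\caption{\textsc{Descent}$(A,\bs c,M,R)$}
\begin{minipage}{0.92\linewidth}
Let $\bs y=M\bs1$, and let $p$ consist of the artificial hyperarcs. Perform the following round $R$ times, and then return $p$.
\begin{enumerate}
\item Run \textsc{Sweep} on $G(\bs y)$. In outcome (B), discard its relaxations, and relax the edges of the cycle starting from zero labels.
\item Let $E_1,\dots,E_J$ be the hyperarcs of the successful relaxations, in order. Put $p_0=p$ and $p_j=p_{j-1}[E_j]$.
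\item If $p_J$ is not acyclic, find by bisection an index $j$ such that $p_{j-1}$ is acyclic and $p_j$ is not. Return $(p_{j-1},E_j)$.
\item Set $\bs y\leftarrow\bs y-\bs z$ and $p\leftarrow p_J$.
\end{enumerate}
\end{minipage}
\end{algorithm}

\begin{example}
Consider the five constraints
\[
y_1\le1,\quad y_2\le y_1-2,\quad y_3\le y_1+y_2,\quad y_4\le y_3-1,\quad y_1\le y_4+1 .
\]
Take $M=8$ and ignore rounding. In the first round the violations are $(7,2,-8,1,-1)$. Longest paths give $\bs z=(7,9,1,2)$, and so $\bs y=(1,-1,7,6)$. In the second round the violations are $(0,0,7,0,-6)$, and the cycle $1\to3\to4\to1$ is positive. The first four constraints form an acyclic policy, and the fifth closes a cycle. Lemma~\ref{lem:ray} gives the certificate $\bs r=(1,1,1,1,1)$, of cost $-1$.
\end{example}

For an acyclic policy $q$, define numbers $f^q_v\ge1$ as follows, where $E=q(v)$:
\begin{align}\label{eq:f}
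f^q_v=1+\sum_{u\in T(E)}\lambda(E,u)f^q_u,\qquad
\lambda(E,u)=\begin{cases}\gamma(E,u)/(1-\eta)&\text{if all tails of $E$ are strong,}\\ \max\{1,2\gamma(E,u)\}&\text{otherwise.}\end{cases}
\end{align}
In both cases $\lambda(E,u)\ge1$. Let $S^*\le S$ be $m+n$ plus the number of ones in the binary expansions of the numbers $|A_{ij}|$.

\begin{proposition}\label{prop:descent}
\textsc{Descent} runs in $\tO(S^*R)$ time, plus time nearly linear in the input length. It returns either an obstruction or an acyclic policy $p$. In the latter case, every acyclic policy $q$ with $\bs y^q\ge-M\bs1$ satisfies
\[
y^p_v\le y^q_v+2M\,(3/4)^R\,(f^q_v)^2\qquad(v\in V).
\]
\end{proposition}

We first show that rounding never spoils admissibility, and then that each round makes progress.

\begin{lemma}\label{lem:adm}
At the start of every round, $(\bs y,p)$ is admissible and $p$ is acyclic. A pair returned in step 3 is an obstruction. Step 4 is reached only after outcome (A).
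\end{lemma}
\begin{proof}
The first statement holds initially. Consider a successful relaxation of an edge $(u,v)$ of $E$, which raises $z_v$ to $t$. Since the labels are nonnegative, both before and after the relaxation we have
\[
\frac{\rho_E(\bs y-\bs z)}{d_E}=\frac{\rho_E(\bs y)}{d_E}+\sum_{u'\in T(E)}\gamma(E,u')z_{u'}-z_v\ge w_E+(1-\eta)z_u-z_v\ge t-z_v .
\]
So this violation is positive before the relaxation and nonnegative after it. Raising $z_v$ does not decrease the violation of a hyperarc with another head. By induction, $(\bs y-\bs z,p_j)$ is admissible after the $j$th successful relaxation. This proves the first two statements. In outcome (B), $p_J$ contains the hyperarcs of the cycle, so the algorithm returns in step 3.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $q$ be an acyclic policy, let $K>0$, and put $g_v=K(f^q_v)^2$. If $\bs y-\bs y^q\le\bs g$ and \textsc{Sweep} has outcome (A) on $G(\bs y)$, then $\bs y-\bs z-\bs y^q\le\frac34\bs g$.
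\end{lemma}
\begin{proof}
Write $f=f^q$ and $\bs\delta=\bs y-\bs y^q$, and put $g_o=\delta_o=0$. Let $v\in V$ and $E=q(v)$. If $E$ has tails and all of them are strong, let $\pi(v)$ be a tail with the largest $f$. Otherwise let $\pi(v)=o$. Define
\[
s_v=\sum_{u\in T(E)}\gamma(E,u)g_u-(1-\eta)g_{\pi(v)} .
\]
This is a combination of the $g_u$ with nonnegative coefficients. We claim that
\begin{align}\label{eq:heavy}
g_v\ge g_{\pi(v)}+2s_v .
\end{align}
If $\pi(v)=o$, then $2s_v\le K\sum_u\lambda(E,u)f_u^2\le Kf_v^2$. Otherwise, let $\lambda'_u=\lambda(E,u)-1$ for $u=\pi(v)$, and $\lambda'_u=\lambda(E,u)$ for the other tails. Then $\lambda'_u\ge0$ and $s_v=(1-\eta)K\sum_u\lambda'_uf_u^2$. The choice of $\pi(v)$ gives
\[
f_v^2\ge\Bigl(f_{\pi(v)}+\sum_u\lambda'_uf_u\Bigr)^2\ge f_{\pi(v)}^2+2\sum_u\lambda'_uf_u^2 ,
\]
which proves \eqref{eq:heavy}.

Now fix $v$. We may assume that $\delta_v>0$. Follow $v,\pi(v),\pi(\pi(v)),\dots$ to the first vertex $v_0$ with $\delta_{v_0}\le0$, which is $o$ at the latest. In reverse, this is a simple path $v_0,v_1,\dots,v_l=v$ of $G(\bs y)$ whose $i$th edge belongs to $E_i=q(v_i)$. Since $\rho_{E_i}(\bs y^q)=0$ and $\bs\delta\le\bs g$,
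\[
\frac{\rho_{E_i}(\bs y)}{d_{E_i}}=\delta_{v_i}-\sum_{u}\gamma(E_i,u)\delta_u
\ge\delta_{v_i}-(1-\eta)\delta_{v_{i-1}}-s_{v_i}
\ge\delta_{v_i}-\delta_{v_{i-1}}^+-s_{v_i}=:\alpha_i .
\]
By \eqref{eq:heavy}, $g$ is nondecreasing along the path, $|\alpha_i|\le g_v$, and
\[
\sum_i\alpha_i=\delta_v-\sum_is_{v_i}\ge\delta_v-g_v/2 .
\]
Moreover, $w_{E_i}\ge\alpha_i-\eta|\alpha_i|\ge\alpha_i-\eta g_v$. The right-hand side of (A) is nondecreasing in each weight, so we may evaluate it at the smaller weights $\alpha_i-\eta g_v$. Their absolute values are at most $2g_v$. Therefore
\[
z_v\ge\delta_v-g_v/2-m\eta g_v-g_v/8\ge\delta_v-\tfrac34g_v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Initially the hypothesis of Lemma~\ref{lem:contract} holds with $K=2M$. Each completed round multiplies $K$ by $3/4$. At the end, $\bs y^p\le\bs y$ by Lemma~\ref{lem:adm} and \eqref{eq:gap}. This proves correctness.

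We keep every $y_v$ and every $\rho_E(\bs y)$ in the structure of Lemma~\ref{lem:acc}. Each weight $w_E$ is then obtained in amortized $\tO(1)$ time, using the leading bits of $d_E$. A label $z_v$ has ${\rm O}(\log N)$ nonzero bits, so step 4 amounts to ${\rm O}(S^*\log N)$ additions of signed powers of two. Since $|G(\bs y)|={\rm O}(S^*)$, a round takes amortized $\tO(S^*)$ time by Proposition~\ref{prop:sweep}. The bisection uses ${\rm O}(\log S^*)$ acyclicity tests.
\end{proof}

\subsection{Proof of the main theorem (Theorem~\ref{thm:main})}\label{subsec:proof}

\begin{proof}[Proof of (a)]
Assume first that $L$ is known. Run \textsc{Descent} with $M=2^{3L}$ and $R=22L$. Note that
\begin{align}\label{eq:M}
M/\Delta>(m+1)\Delta W .
\end{align}

\paragraph{Step 1: an obstruction or a dual feasible policy.}
Let $q$ be any acyclic policy. By \eqref{eq:cramer}, $y^q_v\ge-m\Delta W\ge-M$. A hyperarc with a tail that is not strong has $d_E\ge2$. Hence $\lambda(E,u)\le a(E,u)/(1-\eta)$ in both cases of \eqref{eq:f}. Since $(1-\eta)^{-m}\le2$, the number $f^q_v$ is at most twice the sum of $\prod a$ over the paths of $q$ that end at $v$. By \eqref{eq:rec}, $r^q_v(q(u))$ is the sum of $\prod a/\prod d$ over the paths from $u$ to $v$, where $\prod d$ runs over the vertices of the path and is at most $D_q$. So these paths contribute at most $D_q\,r^q_v(q(u))\le\Delta$. It follows that $f^q_v\le2m\Delta\le2^L$. As $(3/4)^{22}<2^{-9}$,
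\begin{align}\label{eq:err}
2M(3/4)^R(f^q_v)^2\le2^{1-4L}<\frac1{2\Delta^2}.
\end{align}

Suppose that \textsc{Descent} returns a policy $p$. The difference $y^p_v-y^q_v$ is an integer multiple of $1/(D_pD_q)$. By Proposition~\ref{prop:descent} and \eqref{eq:err}, $\bs y^p\le\bs y^q$ for every acyclic $q$. Compute $\bs y^p$ exactly, and suppose that $\rho_E(\bs y^p)>0$ for some $E$. If $E$ had a head $v$ and $q=p[E]$ were acyclic, then \eqref{eq:gap} for $q$ would give $y^p_v-y^q_v=\rho_E(\bs y^p)/d_E>0$, a contradiction. So $(p,E)$ is an obstruction. In every case we have an obstruction, or an acyclic $p$ such that $\bs y^p$ is feasible for \eqref{eq:D}.

\paragraph{Step 2: certificates from a dual feasible policy.}
Compute $\bs x=B_p^{-1}\bs b\ge\bs0$. If $\bs x$ vanishes on the artificial hyperarcs, then $\bs x$ and $\bs y^p$ are feasible and have equal objective values. Otherwise, let $\bs\iota$ be the indicator vector of the artificial hyperarcs in $p$, and let $\bs\phi^T=\bs\iota^TB_p^{-1}$. Then $\bs\phi^T\bs b=\bs\iota^T\bs x>0$. For an original hyperarc $E$, \eqref{eq:cramer} gives
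\[
0\ge\rho_E(\bs y^p)\ge M\,\bs\phi^TA_E-(m+1)\Delta W .
\]
Since $\bs\phi^TA_E$ is an integer multiple of $1/D_p$, \eqref{eq:M} implies that $\bs\phi^TA_E\le0$. We return the Farkas certificate $\bs\phi$ and the feasible solution $\bs y^p$.

\paragraph{Step 3: certificates from an obstruction.}
Compute the vector $\bs r$ of Lemma~\ref{lem:ray}. By \eqref{eq:cramer}, the original hyperarcs contribute at least $-(m+1)\Delta W$ to $\bs c^T\bs r$. An artificial hyperarc in the support of $\bs r$ would contribute at least $M/\Delta$. By \eqref{eq:M} there is none, so $\bs r$ is a Farkas certificate for \eqref{eq:D}. To settle \eqref{eq:P}, repeat Step 1 with all original costs set to zero. Now Lemma~\ref{lem:ray} excludes an obstruction, and Step 2 gives a feasible solution or a Farkas certificate for \eqref{eq:P}.

\paragraph{Running time.}
\textsc{Descent} takes $\tO(SL)$ time. The rest consists of a constant number of triangular solves and matrix--vector products. After multiplication by $D_p$, each takes ${\rm O}(S)$ operations on integers of ${\rm O}(L)$ bits, and so $\tO(SL)$ time with fast multiplication.

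The proof remains valid if $L$ is replaced by any $L'\ge L$. If $L$ is unknown, try $L'=1,2,4,\dots$. Cut off each trial at the time bound for $L'$, and stop when the output passes verification as a certificate. The total time is $\tO(SL)$.
\end{proof}

\begin{proof}[Proof of (b)]
Hyperarcs without a head may be deleted, since optimal policies remain optimal. We first rescale the rows so that all tails become strong. Let $K=4/\eta$. Give each pair $(E,u)$ with $u\in T(E)$ an integer length $\omega$ with
\[
K\log_2\gamma(E,u)\le\omega\le K\log_2\gamma(E,u)+2 .
\]
By gainfreeness, no directed cycle has negative length. Theorem~\ref{thm:sssp} thus gives, in $\tO(S)$ time, the minimum length $\ell_u$ of a directed path starting at each $u$. We have $1\le2^{-\ell_u/K}\le\kappa$. Choose a short integer $\sigma_u$ with
\[
1\le\frac{\sigma_u}{2K\,2^{-\ell_u/K}}\le1+\eta/2 .
\]
Multiply row $u$ of $A$ by $\sigma_u$. The new matrix is gainfree and has $S^*=\tO(S)$, and its dual variables are $y_u/\sigma_u$. If $h(E)=v$, then $\ell_u\le\omega+\ell_v$, so the new value of $\gamma(E,u)$ is
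\[
\gamma(E,u)\,\sigma_u/\sigma_v\ge2^{-2/K}/(1+\eta/2)\ge1-\eta .
\]

From now on we refer to the new matrix. Let $q$ be the optimal policy in the hypothesis. Then $|y^q_v|\le\kappa^2$. Along a path the factors $\sigma_u/\sigma_v$ telescope to at most $2\kappa$, so $f^q_v\le4\kappa^2$. Run \textsc{Descent} with $M\in[2\kappa^2,4\kappa^2]$. Since $\bs y^q$ also satisfies the artificial constraints, Lemma~\ref{lem:ray} excludes an obstruction. By Proposition~\ref{prop:descent}, ${\rm O}(\log(N\kappa/\varepsilon))$ rounds give an acyclic policy $p$ with $y^p_v\le y^q_v+\varepsilon/\sigma_v$ for all $v$. In particular $y^p_v<M$, so $p$ contains no artificial hyperarc. In the original scale, $\bs y^p\le\bs y^q+\varepsilon\bs1$. Hence $B_p^{-1}\bs b$ is feasible, and its cost $\bs b^T\bs y^p$ exceeds the optimal value $\bs b^T\bs y^q$ by at most $\varepsilon\|\bs b\|_1$.
\end{proof}

\section{Discussions}\label{sec:disc}

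\subsection{Optimality of the running time}

Let $\log_2m\le l\le m/2$ and $\bs b=\bs1$. Consider the dual constraints
\[
y_1\le1,\qquad y_i\le1+2y_{i-1}\ \ (1<i\le l),\qquad y_i\le y_l\ \ (l<i\le m).
\]
Here $S={\rm O}(m)$. The bipartite graph of nonzero entries is a forest, so every subdeterminant has at most one nonzero term, and $L=\Theta(l)$. The unique primal solution is positive. The optimal dual solution therefore makes all constraints tight, and at least half of its entries equal $2^l-1$. Writing the certificate in binary takes $\Omega(SL)$ bits. Thus Theorem~\ref{thm:main}(a) is optimal up to polylogarithmic factors throughout this range of $L$.

\subsection{Systems with gains}\label{subsec:gains}

Lemma~\ref{lem:contract} does not use gainfreeness. It therefore applies, for instance, to stochastic shortest path problems that have cycles but admit an acyclic optimal policy.

\begin{theorem}
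Let $A$ be any Leontief matrix, and suppose that there is an optimal policy $q$ in the sense of Section~\ref{sec:main}. Then optimal solutions of \eqref{eq:P} and \eqref{eq:D} can be found in $\tO(SL)$ time.
\end{theorem}
\begin{proof}
Call a tail strong only if $\gamma(E,u)\ge1$. Lemma~\ref{lem:contract} and \eqref{eq:err} hold with the same proofs. Run \textsc{Descent} as in part (a), but without step 3.

Each successful relaxation of an edge of $E$ leaves $\rho_E(\bs y-\bs z)\ge0\ge\rho_E(\bs y^q)$. By induction, $\bs\delta=\bs y-\bs y^q$ stays nonnegative. Every edge $(u,v)$ of $E$ with $u\in V$ then satisfies
\[
w_E\le\rho_E(\bs y)/d_E\le\delta_v-\sum_{u'}\gamma(E,u')\delta_{u'}\le\delta_v-\delta_u .
\]
So there is no positive cycle, and outcome (B) does not occur.

At the end, $0\le\delta_v\le2^{1-4L}$ by \eqref{eq:err}. Only one fraction with denominator at most $2^L$ lies in $[y_v-2^{1-4L},y_v]$, and fast continued fraction expansion~\cite{Sch71} recovers it in $\tO(L)$ time. This gives $\bs y^q$, whose entries have a common denominator at most $\Delta$. The original hyperarcs with zero violation at $\bs y^q$ contain an acyclic policy, namely $q$. Forward chaining finds such a policy $p$ in nearly linear time, and $B_p^{-1}\bs b$ is optimal. An unknown $L$ is handled by doubling, as before.
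\end{proof}

\subsection{Integer version of the dual LP problem}

For a unit-positive Horn system, $D_p=1$ and $\bs y^p$ is integral. Theorem~\ref{thm:main}(a) thus also certifies integer feasibility in $\tO(SL)$ time, and part (b) with $\varepsilon=1/2$ gives an exactly optimal basis.

For general gainfree systems, integer feasibility is NP-complete~\cite{Lag85}, and it was asked in~\cite{KM23} whether there is a pseudo-polynomial algorithm. The classical encoding of Stockmeyer and Meyer~\cite{SM73} already rules this out unless ${\rm P}={\rm NP}$. Assign the first $k$ primes to the $k$ variables of a 3-CNF formula. An integer $t$ encodes a satisfying assignment if all its residues are $0$ or $1$ and, for each clause, it avoids the one falsifying residue modulo the product of the three primes. These are polynomially many conditions $t\not\equiv a\pmod Q$ with polynomially bounded $Q$. Each can be written as
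\[
a+1\le t-Qu\le a+Q-1
\]
with a new integer variable $u$. The resulting system is Horn, and each of its directed cycles has gain one.

\section{Conclusion}\label{sec:concl}

LP problems with gainfree Leontief substitution systems can be solved and certified with $\tO(SL)$ bit operations, which matches the length of the certificate on sparse instances. The algorithm performs ${\rm O}(L)$ low-precision longest path computations on ordinary graphs, followed by a constant number of exact triangular solves.

We have not obtained this bound for all Leontief substitution systems. When every optimal basis contains cycles, the weights $f^q$ are not defined, and it seems necessary to combine longest paths with linear system solvers. Such an extension would solve Markov decision processes exactly within the same bound.

\begin{thebibliography}{99}
\bibitem{Avi61} A.~Avizienis. Signed-digit number representations for fast parallel arithmetic. \emph{IRE Transactions on Electronic Computers}, EC-10:389--400, 1961.
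\bibitem{BNW22} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, pages 600--611, 2022.
\bibitem{ChS13} R.~Chandrasekaran and K.~Subramani. A combinatorial algorithm for Horn programs. \emph{Discrete Optimization}, 10:85--101, 2013.
\bibitem{EKL10} J.~Esparza, S.~Kiefer, and M.~Luttenberger. Newtonian program analysis. \emph{Journal of the ACM}, 57(6), 2010.
\bibitem{ELS14} J.~Esparza, M.~Luttenberger, and M.~Schlund. A brief history of Strahler numbers. In \emph{LATA}, 2014.
\bibitem{HJS25} B.~Haeupler, Y.~Jiang, and T.~Saranurak. Deterministic negative-weight shortest paths in nearly linear time via path covers. arXiv:2511.08551, 2025.
\bibitem{HLLZ26} I.~M. Hair, G.~Z. Li, J.~Li, and J.~Zhang. Bellman-Ford in almost-linear time. arXiv:2607.19346, 2026.
\bibitem{JMR92} R.~G. Jeroslow, K.~Martin, R.~L. Rardin, and J.~Wang. Gainfree Leontief substitution flow problems. \emph{Mathematical Programming}, 57:375--414, 1992.
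\bibitem{KM23} K.~Kimura and K.~Makino. A combinatorial certifying algorithm for linear programming problems with gainfree Leontief substitution systems. arXiv:2306.03368, 2023.
\bibitem{Knu77} D.~E. Knuth. A generalization of Dijkstra's algorithm. \emph{Information Processing Letters}, 6:1--5, 1977.
\bibitem{Lag85} J.~C. Lagarias. The computational complexity of simultaneous Diophantine approximation problems. \emph{SIAM Journal on Computing}, 14:196--209, 1985.
\bibitem{Li25} J.~Li. Deterministic padded decompositions and negative-weight shortest paths. arXiv:2511.07859, 2025.
\bibitem{MMN11} R.~M. McConnell, K.~Mehlhorn, S.~N\"aher, and P.~Schweitzer. Certifying algorithms. \emph{Computer Science Review}, 5:119--161, 2011.
\bibitem{PRS18} J.~Pachocki, L.~Roditty, A.~Sidford, R.~Tov, and V.~Vassilevska Williams. Approximating cycles in directed graphs: Fast algorithms for girth and roundtrip spanners. In \emph{SODA}, 2018.
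\bibitem{Sch71} A.~Sch\"onhage. Schnelle Berechnung von Kettenbruchentwicklungen. \emph{Acta Informatica}, 1:139--144, 1971.
\bibitem{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{Journal of Computer and System Sciences}, 26:362--391, 1983.
\bibitem{SM73} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{STOC}, pages 1--9, 1973.
\bibitem{LP26} Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. arXiv:2612.15390, 2026.
\bibitem{Tar83} R.~E. Tarjan. An improved algorithm for hierarchical clustering using strong components. \emph{Information Processing Letters}, 17:37--41, 1983.
\end{thebibliography}
\end{document}
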